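\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\bQuot}{\mathbf{Quot}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
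\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\ev}{ev}

\title[A short proof of the Quot formula]
{A short proof of the Quot formula via weight estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Quot formula, conjectured by Jiang and
proved by Toda, which decomposes the derived category of a Quot scheme
of locally free quotients. The formula follows from a Pascal rule for
window categories, and we check this rule by counting the weights of a
single one-parameter subgroup.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quot formula}
Fix a smooth quasi-projective variety $X$ over a field $k$, and a
homomorphism $\phi\colon \sB\to\sA$ of vector bundles on $X$ of ranks
$b$ and $a$. Put
\[
 \sG:=\Cok(\phi),\qquad \sH:=\Cok(\phi^\vee),\qquad \delta:=a-b .
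\]
On the Grassmannian bundle of rank $d$ quotients
$\sA\twoheadrightarrow Q$, the composition $\sB\to\sA\to Q$ is a section
of $\sHom(\sB,Q)$. Its derived zero locus is denoted by
$\bQuot_{X,d}(\sG)$. The underlying classical scheme is the Quot scheme
of rank $d$ locally free quotients of $\sG$. Replacing $\phi$ by
$\phi^\vee$ defines $\bQuot_{X,d}(\sH)$. These are the derived schemes of
\cite[Section~2.1]{Toda}, where $\sB$ and $\sA$ are called
$\mathscr{E}^{-1}$ and $\mathscr{E}^0$. We give a new proof of the
following theorem.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
If $\delta\ge0$, then for every $d\ge 0$ there is a semiorthogonal
decomposition
\[
 D^b(\bQuot_{X,d}(\sG))=\left\langle \binom{\delta}{i}\text{ copies of }
 D^b(\bQuot_{X,d-i}(\sH)) : 0\le i\le\min\{d,\delta\}\right\rangle .
\]
\end{thm}

For $k=\mathbb{C}$ this is Toda's theorem \cite[Theorem~1.1]{Toda}, which
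settled Jiang's conjecture \cite[Conjecture~A.5]{JiangQuot} over smooth
bases. As in \cite{Toda}, nothing is assumed about $\phi$, and the
formula lists the summands without prescribing their order.

The proof goes as follows. The derived Quot schemes are base changes of
two smooth varieties $Y^\pm(n)$, which are open in a stack $\cY(n)$ of
diagrams $\sB\to V\to\sA$ with $\dim V=n$. Let
$\WW_n[0,m]\subset D^b(\cY(n))$ be generated over $X$ by the
representations of $\GL(V)$ whose torus characters lie in $[0,m]^n$. We
prove the Pascal rule
\begin{equation}\label{eq:intro}
 \WW_n[0,m]=\big\langle \WW_{n-1}[0,m],\ \WW_n[0,m-1]\big\rangle
 \qquad (n+m>b).
\end{equation}
The category $\WW_n[0,m]$ is $D^b(Y^+(n))$ on the row $n+m=a$, and
$D^b(Y^-(n))$ on the row $n+m=b$. These rows are $\delta$ steps apart,
which gives the theorem. Both \eqref{eq:intro} and the description of the
two rows are proved by choosing a hyperplane in $V$ and counting weights
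of $\mathrm{diag}(1,\dots,1,t)$.

\subsection{Relation to earlier work}
We know of three earlier proofs. Toda \cite{Toda} passes to matrix
factorizations by Koszul duality. He then applies, formally locally on
$X$, the decomposition for Grassmannian flips by iterated Hall products
from \cite[Section~4]{TodaConifold}, which builds on \cite{DS,BCFMV}.
Jiang \cite{JiangGr} studies flag and incidence correspondences by means
of derived Schur functors, the Borel--Weil--Bott theorem and Lascoux-type
complexes. Jiang and Zong \cite{JZ} obtain categorical Clifford relations
from derived blow-ups, deduce a Fock decomposition, and identify its
vacuum category in a separate step. The last two papers prove more than
Theorem~\ref{thm:intro}. They describe the Fourier--Mukai kernels, and
they allow any base over $\mathbb{Q}$ in \cite{JiangGr} and any base in
\cite{JZ}. We do not pursue these refinements, and we claim no novelty
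for allowing an arbitrary field.

The objects we use come from this literature. Reduction to the universal
homomorphism is used by Jiang \cite{JiangQuot,JiangGr}, and
Lemma~\ref{lem:basechange} is a variant of Kuznetsov's base change
\cite{Kuz}. The categories $\WW_n[0,m]$ are the windows of Donovan and
Segal, modeled on Kapranov's collection \cite{Kap}, and
Corollary~\ref{cor:window} is known; see \cite{DS,BLV,BCFMV,Toda}. The
functor in \eqref{eq:intro} is, up to duality, a Hall product of
\cite{TodaConifold}, and is the analogue on the stack of a flag
correspondence of \cite{JiangGr}. Its Koszul resolution underlies the
complexes of \cite{DS}, and \eqref{eq:intro} is a one-step form of the
decompositions of windows in \cite{BCFMV,TodaConifold,JiangGr}. Proving
vanishing by weights of local cohomology is the method of Teleman
\cite{Tel} and Halpern-Leistner \cite{HL}.

Our contribution is to show that this one step carries the whole theorem,
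including the generation statement for windows, and that it follows from
two elementary estimates, Lemmas~\ref{lem:P} and~\ref{lem:ind}. The terms
of the resolutions never have to be identified. As a result the proof
needs no Schur functors, no Borel--Weil--Bott theorem, no exceptional
collection on a Grassmannian and no general window theorem. It also
avoids matrix factorizations, incidence correspondences and derived
blow-ups. Derived schemes are dealt with once, in
Section~\ref{sec:derived}, and no result of the papers named above is
assumed.

\subsection{Notation and convention}\label{sec:notation}
Functors and fiber products are derived. We write $D^b(-)$ for the stable
$\infty$-category of complexes with bounded coherent cohomology. It is
idempotent complete. A representation of $G$ also denotes the induced
vector bundle on a quotient by $G$. Quot schemes of negative rank are
empty.

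The subcategory \emph{generated} by some objects is the smallest thick
subcategory containing them. If an idempotent complete category $\cC$ is
generated by thick subcategories $\cC_1,\cC_2$ with
$\Hom(\cC_2,\cC_1)=0$, then there is a semiorthogonal decomposition
$\cC=\langle\cC_1,\cC_2\rangle$. Indeed, a triangle $E_2\to E\to E_1$
with $E_i\in\cC_i$ is functorial in $E$, so the objects admitting one are
closed under cones and direct summands. We also use the standard fact
that $D^b$ of a smooth quasi-projective variety is generated by the
powers of any ample line bundle \cite[Theorem~4]{Orlov}.

\section{Proof of Theorem~\ref{thm:intro}}
The assumption $\delta\ge0$ is not used before Theorem~\ref{thm:main}.

\subsection{Derived Quot schemes as base changes}\label{sec:derived}
Let $M$ be the total space of $\sHom(\sB,\sA)$, and view $\phi$ as a
section $X\to M$. For $n\ge 0$ and $V=k^n$, consider the total space and
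the smooth stack
\[
 Y(n):=\sHom(\sB,V\otimes\cO_X)\oplus\sHom(V\otimes\cO_X,\sA),
 \qquad \cY(n):=[Y(n)/\GL(V)] .
\]
We write points as $\sB\xrightarrow{\beta}V\xrightarrow{\alpha}\sA$, and
map $\cY(n)$ to $M$ by $\alpha\circ\beta$. Define open substacks of
$\cY(n)$ by the fiberwise conditions
\[
 Y^+(n):=\{\alpha\text{ is injective}\},\qquad
 Y^-(n):=\{\beta\text{ is surjective}\}.
\]
They are vector bundles over the Grassmannian bundles of rank $n$
subbundles of $\sA$ and of rank $n$ quotients of $\sB$, respectively.
Hence they are smooth quasi-projective varieties, possibly empty. The
transposition
\begin{equation}\label{eq:transpose}
 (\sB\to V\to\sA)\longmapsto(\sA^\vee\to V^\vee\to\sB^\vee)
\end{equation}
identifies the stacks $\cY(n)$ attached to $\phi$ and $\phi^\vee$, and
exchanges $Y^+(n)$ with $Y^-(n)$.

\begin{lem}\label{lem:quot}
We have
\[
 Y^+(n)\times_MX\simeq\bQuot_{X,a-n}(\sG),\qquad
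 Y^-(n)\times_MX\simeq\bQuot_{X,b-n}(\sH).
\]
\end{lem}
\begin{proof}
Let $\Gr\to X$ parametrize exact sequences $0\to V\to\sA\to Q\to0$ with
$V$ of rank $n$. Then $Y^+(n)$ is the kernel of the surjection
$\sHom(\sB,\sA)\to\sHom(\sB,Q)$ of vector bundles on $\Gr$. So it is the
derived zero locus in $\Gr\times_XM$ of the universal composition
$\sB\to\sA\to Q$. Derived zero loci commute with base change along
$\phi$, which gives the first formula. The second follows by
\eqref{eq:transpose}.
\end{proof}

An \emph{$M$-linear} category or functor means a module over $\Perf(M)$
or a morphism of such modules. Pull-backs and proper push-forwards over
$M$, and tensor products with vector bundles, are $M$-linear. A
semiorthogonal decomposition is $M$-linear if $\Perf(M)$ preserves its
summands.

\begin{lem}\label{lem:basechange}
Let $S,S_1,\dots,S_r$ be smooth varieties with morphisms to $M$. Suppose
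that $D^b(S)$ has an $M$-linear semiorthogonal decomposition whose
summands are $M$-linearly equivalent to $D^b(S_1),\dots,D^b(S_r)$. Then
\[
 D^b(S\times_MX)=\big\langle D^b(S_1\times_MX),\dots,
 D^b(S_r\times_MX)\big\rangle .
\]
\end{lem}
\begin{proof}
The sheaf $R:=\phi_*\cO_X$ is an algebra in $\Perf(M)$, so we can form
the category $\Mod_R(\cC)$ of $R$-modules in any $M$-linear category
$\cC$. The derived scheme $S\times_MX$ is the relative spectrum over $S$
of the pull-back of $R$. Hence a quasi-coherent complex on it is the same
as a quasi-coherent complex on $S$ with an $R$-module structure
\cite[Section~2.5.1]{SAG}. Boundedness and coherence can be tested on
$S$, since $S\times_MX\to S$ is a closed immersion. Thus
$D^b(S\times_MX)=\Mod_R(D^b(S))$, and likewise for each $S_i$.

By induction on $r$, it remains to show that an $M$-linear decomposition
$\cC=\langle\cC_1,\cC_2\rangle$ gives
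$\Mod_R(\cC)=\langle\Mod_R(\cC_1),\Mod_R(\cC_2)\rangle$. Take
$E_i\in\Mod_R(\cC_i)$. The bar resolution expresses
$\mathbf{R}\Hom_R(E_2,E_1)$ as a limit of the complexes
$\mathbf{R}\Hom(R^{\otimes j}\otimes E_2,E_1)$, all of which vanish. Next,
the projection $\mathrm{pr}_2\colon\cC\to\cC_2$ is right adjoint to an
$M$-linear functor, so the adjunction lifts to $R$-modules
\cite[Section~7.3.2]{HA}. For $E\in\Mod_R(\cC)$, the counit
$\mathrm{pr}_2E\to E$ is therefore a map of $R$-modules. Its source lies
in $\Mod_R(\cC_2)$ and its cone lies in $\Mod_R(\cC_1)$.
\end{proof}

\subsection{Weight estimates}\label{sec:weights}
For an interval $I\subset\mathbb{Z}$, let $\Rep_nI$ be the class of
finite dimensional representations of $\GL_n$ in which every character of
the diagonal torus lies in $I^n$. For $n=0$ this is no condition.

Suppose $n\ge1$, and write $V=V'\oplus L$ with $V'=k^{n-1}$ and $L=k$. Let
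$\lambda(t)$ act by $1$ on $V'$ and by $t$ on $L$. From now on,
\emph{weight} means $\lambda$-weight. The weight $i$ part of a
representation $U$ is written $U_i$, and is regarded as a representation
of $\GL(V')$. The Weyl group permutes the coordinates, so a finite
dimensional representation $U$ of $\GL(V)$ lies in $\Rep_nI$ if and only
if its weights lie in $I$. In that case $U_i\in\Rep_{n-1}I$ for all $i$.

The stabilizer of $V'$ in $\GL(V)$ is
\[
 P=N\rtimes(\GL(V')\times\Gm),\qquad N=\Hom(L,V').
\]
We regard $L=V/V'$ and all representations of $\GL(V')$ as
representations of $P$. Since $N$ has weight $-1$, any representation $U$
of $P$ is filtered by the subrepresentations $\bigoplus_{j\le i}U_j$, with
successive quotients $U_i\otimes L^i$.

\begin{lem}\label{lem:P}
Let $W$ be a bounded complex of representations of $P$, possibly infinite
dimensional, whose cohomology has weights $\ge0$. Then the restriction
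map
\[
 \RG(P,W)\longrightarrow\RG(\GL(V')\times\Gm,W)=\RG(\GL(V'),W_0)
\]
is an isomorphism. In particular $\RG(P,W)=0$ if the weights are positive.
\end{lem}
\begin{proof}
We may assume that $W$ is a single representation. Then $\RG(N,W)$ is
computed by the Hochschild complex $W\otimes k[N]^{\otimes\bullet}$
\cite[Chapter~I.4]{Jantzen}. The ring $k[N]=\Sym(L\otimes V'^\vee)$ has
weights $\ge0$, and its weight zero part is $k$. So $\RG(N,W)\to W$ is an
isomorphism in weight zero. Now apply $\RG(\GL(V')\times\Gm,-)$, which
depends only on the weight zero part.
\end{proof}

Let $\PP=\GL(V)/P$ be the projective space of hyperplanes in $V$. For a
finite dimensional representation $U'$ of $\GL(V')$ and
$l\in\mathbb{Z}$, put
\[
 J_l(U'):=\RG(\PP,U'\otimes L^l).
\]
This is a bounded complex of representations of $\GL(V)$, and by its
weights we mean those of its cohomology. Evaluation at the point
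$V'\in\PP$ gives a $P$-equivariant map
$\ev\colon J_l(U')\to U'\otimes L^l$, whose target has the single weight
$l$.

\begin{lem}\label{lem:ind}
Let $U'\in\Rep_{n-1}[0,m]$ and $1-n\le l\le m$. Then $J_l(U')$ has
weights in $[0,m]$, and $\ev$ is an isomorphism in weight $m$. In
particular, the weights lie in $[0,m-1]$ if $l<m$.
\end{lem}
\begin{proof}
We first prove the following statement:
\begin{equation}\label{eq:upper}
 \text{if $U'\in\Rep_{n-1}(-\infty,m]$ and $l\le m$, then $\ev$ is an
 isomorphism in weights $\ge m$.}
\end{equation}
Let $\cU$ be the vector bundle on $\PP$ induced by $U'\otimes L^l$, and
let $D\subset\PP$ be the divisor of hyperplanes containing $L$. Every
point $K\in D$ is fixed by $\lambda$, which acts on $K$ as
$\mathrm{diag}(1,\dots,1,t)$ and on $V/K$ trivially. So the fiber of
$\cU$ at $K$ has weights $\le m$, and the normal line $\Hom(L,V/K)$ of
$D$ has weight $-1$. The cone of
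\[
 \RG(\PP,\cU)\longrightarrow\RG(\PP\setminus D,\cU)
\]
is filtered by pole order, with quotients $\RG(D,\cU(iD)|_D)$ for
$i\ge1$. Hence it has weights $<m$. On the other hand $\PP\setminus D$ is
the free $N$-orbit of the point $V'$, an affine space
$\Hom(V',L)$ if we parametrize hyperplanes as graphs over $V'$; here the
orbit is taken for the unipotent group opposite to $N$, which replaces
$N$ in this sentence only. The action of that group trivializes $\cU$
$\lambda$-equivariantly, so
\[
 \RG(\PP\setminus D,\cU)=U'\otimes L^l\otimes\Sym(V'\otimes L^{-1}).
\]
The kernel of evaluation at the origin has weights $<l\le m$. This proves
\eqref{eq:upper}.

It remains to see that the weights of $J_l(U')$ are $\ge0$. Since
$\omega_\PP=\det V\otimes L^{-n}$, Serre duality gives
\[
 J_l(U')^\vee\cong J_{-l-n}(U'^\vee)\otimes\det V\,[n-1].
\]
We have $U'^\vee\in\Rep_{n-1}(-\infty,0]$ and $-l-n<0$. So
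$J_{-l-n}(U'^\vee)$ has weights $\le-1$, by \eqref{eq:upper} with $m=0$.
As $\det V$ has weight $1$, the weights of $J_l(U')^\vee$ are $\le0$.
\end{proof}

\subsection{Window subcategories}
For an interval $I$, let
\[
 \WW_nI\subset D^b(\cY(n))
\]
be generated by the bundles $U\otimes\sF$, where $U\in\Rep_nI$ and $\sF$
is a vector bundle on $X$. This subcategory is $M$-linear, because an
ample line bundle on $X$ pulls back to an ample line bundle on $M$, whose
powers generate $\Perf(M)$. Note that $\WW_0I=D^b(X)$, and that
$\WW_nI=0$ if $n\ge1$ and $I$ is empty.

For $n\ge1$, let $Z\subset Y(n)$ be the locus where $\beta$ takes values
in $V'$. We have morphisms
\begin{equation}\label{eq:Z}
 \cZ:=[Z/P]\hookrightarrow[Y(n)/P]\xrightarrow{\ \pi\ }\cY(n).
\end{equation}
Here $\pi$ is a projective bundle with fiber $\PP$, and $\cZ$ is the zero
locus of the regular section $\sB\to V\to L$ of $\sB^\vee\otimes L$.

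\begin{lem}\label{lem:ff}
For $U\in\Rep_n[n-b,\infty)$ and a vector bundle $\sF$ on $X$, the map
\[
 \RG(\cY(n),U\otimes\sF)\longrightarrow\RG(Y^-(n),U\otimes\sF)
\]
is an isomorphism. Consequently the restriction functor
$\WW_n[0,b-n]\to D^b(Y^-(n))$ is fully faithful.
\end{lem}
\begin{proof}
The second statement follows from the first, since
$U^\vee\otimes\widetilde U\in\Rep_n[n-b,\infty)$ whenever
$U,\widetilde U\in\Rep_n[0,b-n]$.

We prove the first by induction on $n$, for all $(X,\sA,\sB)$ at once. For
$n=0$ we have $Y^-(0)=\cY(0)$. Let $n\ge1$. Using a \v{C}ech cover, we may
assume that $X$ is affine and $\sA,\sB,\sF$ are trivial. Pushing forward
along the affine morphism that forgets $\alpha$ replaces $U$ by
$U\otimes\Sym(V^{\oplus a})$, which is a direct sum of members of
$\Rep_n[n-b,\infty)$. So we may also assume $\sA=0$. Pull-back along the
projective bundle $\pi$ does not change cohomology. It is therefore enough
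to show that both of the open inclusions
\[
 [Y(n)/P]\ \supset\ \Omega:=[(Y(n)\setminus Z)/P]\ \supset\
 \pi^{-1}(Y^-(n))
\]
induce isomorphisms on the cohomology of $U$.

The subvariety $Z$ is cut out by $b$ fiber coordinates $y_1,\dots,y_b$ of
weight $-1$, and $\cO(Z)$ has weight zero. The only local cohomology
module of $\cO_{Y(n)}$ along $Z$ is
\[
 (y_1\cdots y_b)^{-1}\,\cO(Z)[y_1^{-1},\dots,y_b^{-1}],
\]
which has weights $\ge b$. Its tensor product with $U$ has weights
$\ge n>0$, so has no $P$-cohomology by Lemma~\ref{lem:P}. This settles the
first inclusion.

On $\Omega$ the map $\sB\to V/V'$ is surjective. Its kernel $\sB'$ defines
a map to the projective bundle $X'\to X$ of hyperplanes in $\sB$. The data
$(V'\subset V,\beta)$ are equivalent to the data of $\sB'$ and
$\beta'=\beta|_{\sB'}\colon\sB'\to V'$, because $V$ is the push-out
$(V'\oplus\sB)/\sB'$. Moreover $\beta$ is surjective if and only if
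$\beta'$ is. So the second inclusion is the inclusion
$\cY(n-1)\supset Y^-(n-1)$ attached to $(X',0,\sB')$. On $\Omega$ the
bundle $U$ has a filtration with quotients $U_i\otimes L^i$. Here
$L=\sB/\sB'$ is a line bundle on $X'$, and
$U_i\in\Rep_{n-1}[(n-1)-(b-1),\infty)$. The induction hypothesis applies
to each quotient.
\end{proof}

\subsection{The Pascal rule}
Fix $n\ge1$ and $m>b-n$. Consider the correspondence over $M$
\[
 \cY(n-1)\xleftarrow{\ q\ }\cZ\xrightarrow{\ p\ }\cY(n),
\]
where $p$ is the proper morphism \eqref{eq:Z} and
$q(\beta,\alpha)=(\beta,\alpha|_{V'})$. It defines an $M$-linear functor
\[
 \Phi\colon D^b(\cY(n-1))\to D^b(\cY(n)),\qquad
 \Phi(E'):=p_*(q^*E'\otimes L^m).
\]
Since $\beta$ is nowhere surjective on $Z$, we have
\begin{equation}\label{eq:support}
 \Phi(E')|_{Y^-(n)}=0 .
\end{equation}

\begin{prop}\label{prop:pascal}
The functor $\Phi$ is fully faithful on $\WW_{n-1}[0,m]$, and there is an
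$M$-linear semiorthogonal decomposition
\[
 \WW_n[0,m]=\big\langle\Phi(\WW_{n-1}[0,m]),\ \WW_n[0,m-1]\big\rangle .
\]
\end{prop}
\begin{proof}
Extending $\alpha$ by zero on $L$, together with the inclusion
$\GL(V')\times\Gm\subset P$, gives a morphism
$s\colon\cY(n-1)\times B\Gm\to\cZ$ such that $q\circ s$ is the
projection. Let $\rho(E)\in D^b(\cY(n-1))$ be the weight $m$ part of
$s^*p^*E$. Then $\rho(U\otimes\sF)=U_m\otimes\sF$, so $\rho$ vanishes on
$\WW_n[0,m-1]$. The counit $p^*p_*\to\mathrm{id}$ induces a natural
transformation $\varepsilon\colon\rho\Phi\to\mathrm{id}$. Below we take
$U\in\Rep_n[0,m]$, $U'\in\Rep_{n-1}[0,m]$, and vector bundles $\sF,\sF'$
on $X$.

\smallskip
\noindent\emph{Step 1. For $E\in\WW_n[0,m]$ and $E'\in\WW_{n-1}[0,m]$, the
map}
\begin{equation}\label{eq:adj}
 \Hom(E,\Phi E')\longrightarrow\Hom(\rho E,E'),\qquad
 f\mapsto\varepsilon\circ\rho(f)
\end{equation}
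\emph{is bijective.}
By adjunction, this is the map induced by $s^*$ on
$\Hom(p^*E,q^*E'\otimes L^m)$. It suffices to treat the generators
$E=U\otimes\sF$ and $E'=U'\otimes\sF'$, in all degrees. For these, the
source is computed by $\RG(P,W)$, where
\[
 W=U^\vee\otimes L^m\otimes U'\otimes\RG(Z,\sF^\vee\otimes\sF').
\]
The morphism $Z\to Y(n-1)$ is a vector bundle with algebra of functions
$\Sym(L\otimes\sA^\vee)$, and $\lambda$ acts trivially on $Y(n-1)$. Since
$U$ has weights $\le m$, it follows that $W$ has weights $\ge0$, and that
restriction to the zero section identifies
\[
 W_0=(U_m)^\vee\otimes U'\otimes\RG(Y(n-1),\sF^\vee\otimes\sF').
\]
So the target of \eqref{eq:adj} is computed by $\RG(\GL(V'),W_0)$, and
\eqref{eq:adj} is the isomorphism of Lemma~\ref{lem:P}.

\smallskip
\noindent\emph{Step 2. For $E'\in\WW_{n-1}[0,m]$, we have
$\Phi E'\in\WW_n[0,m]$, and $\varepsilon\colon\rho\Phi E'\to E'$ is an
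isomorphism.}
We may take $E'=U'\otimes\sF$. By flat base change,
$\pi_*(U'\otimes L^l)$ is the complex on $\cY(n)$ induced by $J_l(U')$.
So restriction from $[Y(n)/P]$ to $\cZ$ gives a morphism
\[
 \kappa\colon J_m(U')\otimes\sF\longrightarrow\Phi(U'\otimes\sF).
\]
The Koszul resolution of $\cO_\cZ$ has terms
$\bigwedge^j\sB\otimes L^{-j}$. Hence the cone of $\kappa$ is an iterated
extension of shifts of
\[
 J_{m-j}(U')\otimes\textstyle\bigwedge^j\sB\otimes\sF,\qquad 1\le j\le b .
\]
The assumption $m>b-n$ gives $1-n\le m-j<m$. By Lemma~\ref{lem:ind}, the
cone of $\kappa$ lies in $\WW_n[0,m-1]$, and the source of $\kappa$ lies
in $\WW_n[0,m]$. Therefore $\Phi E'\in\WW_n[0,m]$, and $\rho(\kappa)$ is
an isomorphism. The counit $\pi^*\pi_*\to\mathrm{id}$ is given by
evaluation, so $\varepsilon\circ\rho(\kappa)$ is the weight $m$ part of
$\ev\otimes\mathrm{id}_\sF$. This is an isomorphism by
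Lemma~\ref{lem:ind}, hence so is $\varepsilon$.

\smallskip
\noindent\emph{Step 3. Conclusion.}
For $E',E''\in\WW_{n-1}[0,m]$, the composition
\[
 \Hom(E'',E')\xrightarrow{\ \Phi\ }\Hom(\Phi E'',\Phi E')
 \xrightarrow{\eqref{eq:adj}}\Hom(\rho\Phi E'',E')
\]
is precomposition with $\varepsilon$. So $\Phi$ is fully faithful by
Steps 1 and 2, and its image is thick. Since $\rho$ vanishes on
$\WW_n[0,m-1]$, Step 1 also gives the semiorthogonality.

For generation, take $U\in\Rep_n[0,m]$. The $P$-equivariant projection
$U\to U_m\otimes L^m$ factors by adjunction as
\[
 U\xrightarrow{\ u\ }J_m(U_m)\xrightarrow{\ \ev\ }U_m\otimes L^m
\]
with $u$ equivariant for $\GL(V)$. By Lemma~\ref{lem:ind}, $u$ is an
isomorphism in weight $m$, and its cone has weights in $[0,m-1]$. Thus the
cone of $\kappa\circ u\colon U\otimes\sF\to\Phi(U_m\otimes\sF)$ lies in
$\WW_n[0,m-1]$. So the two subcategories generate $\WW_n[0,m]$.
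\end{proof}

\subsection{Semiorthogonal decomposition}
The Pascal rule also supplies the essential surjectivity missing from
Lemma~\ref{lem:ff}.

\begin{cor}\label{cor:window}
For all $n\ge0$, restriction gives $M$-linear equivalences
\[
 \WW_n[0,b-n]\xrightarrow{\ \sim\ }D^b(Y^-(n)),\qquad
 \WW_n[0,a-n]\xrightarrow{\ \sim\ }D^b(Y^+(n)).
\]
\end{cor}
\begin{proof}
Consider the first functor. Both sides are $D^b(X)$ if $n=0$ and zero if
$n>b$, so assume $1\le n\le b$. By Lemma~\ref{lem:ff} the functor is fully
faithful, hence its essential image $\cC$ is thick.

Let $m-l>b-n$. Twist Proposition~\ref{prop:pascal} by $(\det V)^l$ and use
\eqref{eq:support}. This shows that $\WW_n[l,m]$ is generated by
$\WW_n[l,m-1]$ and objects vanishing on $Y^-(n)$. The duality
$E\mapsto E^\vee$ exchanges $\WW_n[l,m]$ and $\WW_n[-m,-l]$, so the same
holds with $\WW_n[l+1,m]$ in place of $\WW_n[l,m-1]$. Any finite interval
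$I\supset[0,b-n]$ can be shrunk to $[0,b-n]$ by such steps, so $\WW_nI$
restricts into $\cC$. In particular $\cC$ contains $(\det V)^j\otimes\sF$
for all $j\in\mathbb{Z}$ and all vector bundles $\sF$ on $X$. Now $Y^-(n)$
is affine over a Grassmannian bundle on which $\det V$ is relatively
ample. Hence $\cC$ contains all powers of an ample line bundle, and
$\cC=D^b(Y^-(n))$.

By \eqref{eq:transpose}, the first equivalence for $\phi^\vee$ reads
$\WW_n[n-a,0]\simeq D^b(Y^+(n))$. Twisting by $(\det V)^{a-n}$ gives the
second equivalence.
\end{proof}

\begin{thm}\label{thm:main}
If $\delta\ge0$, then for every $d\ge 0$ there is a semiorthogonal
decomposition
\[
 D^b(\bQuot_{X,d}(\sG))=\left\langle \binom{\delta}{i}\text{ copies of }
 D^b(\bQuot_{X,d-i}(\sH)) : 0\le i\le\min\{d,\delta\}\right\rangle .
\]
\end{thm}
\begin{proof}
We claim that for $c\ge b$ and $n\ge0$ there is an $M$-linear
semiorthogonal decomposition
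\begin{equation}\label{eq:rows}
 \WW_n[0,c-n]=\left\langle\binom{c-b}{j}\text{ copies of }
 D^b(Y^-(n-j)) : 0\le j\le n\right\rangle .
\end{equation}
For $n=0$ both sides are $D^b(X)$, and for $c=b$ this is
Corollary~\ref{cor:window}. Otherwise, Proposition~\ref{prop:pascal} with
$m=c-n$ decomposes the left hand side for $(c,n)$ into those for
$(c-1,n-1)$ and $(c-1,n)$. The claim follows by induction on $c$, since
$\binom{c-b}{j}=\binom{c-1-b}{j-1}+\binom{c-1-b}{j}$.

If $d>a$, all the Quot schemes in the theorem are empty. Otherwise take
$c=a$ and $n=a-d$. By Corollary~\ref{cor:window}, the left hand side of
\eqref{eq:rows} is $D^b(Y^+(n))$. Lemmas~\ref{lem:quot}
and~\ref{lem:basechange} then decompose $D^b(\bQuot_{X,d}(\sG))$ into
$\binom{\delta}{j}$ copies of $D^b(\bQuot_{X,d-\delta+j}(\sH))$ for
$0\le j\le\min\{\delta,a-d\}$. Put $i=\delta-j$, so that
$\max\{0,d-b\}\le i\le\delta$. Since $\bQuot_{X,d-i}(\sH)$ is empty for
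$i<d-b$ and for $i>d$, this is the stated decomposition.
\end{proof}

\end{document}
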